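\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Om{\Omega}
\def\om{\omega}
\def\la{\lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\del{\delta}
\def\wt{\widetilde}
\def\ov{\overline}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\tg}[1]{[#1]_{\mathrm{tan}}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[$H^\infty$-calculus for Stokes operators with slip conditions]
{A short proof of the $H^\infty$-calculus for Stokes operators with Hodge, Navier, and Robin conditions on unbounded domains}
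\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kunstmann's theorems on the functional calculus of Stokes operators with Hodge, Navier, and Robin boundary conditions on uniform $C^{2,1}$-domains. After one unknown is added, multiplication by a matrix function turns each of these conditions into scalar Dirichlet and Neumann conditions. A zero order correction of the vorticity then exhibits the Stokes operator as a first order perturbation of a restricted Laplacian. No inhomogeneous boundary value problem has to be solved. The argument also shows that $L^q_\si$ is invariant under the Hodge Laplace semigroup for every $q\in(1,\infty)$, which removes a hypothesis from the known results.
\end{abstract}

\maketitle

\section{Introduction}

Slip conditions describe a viscous fluid that may move along a wall but not through it. A bounded $H^\infty$-calculus for the corresponding Stokes operator gives maximal regularity and identifies the domains of fractional powers as interpolation spaces. On unbounded domains the Helmholtz decomposition of $L^q$ can fail. One then works in the spaces $\wt L^q$ of Farwig, Kozono, and Sohr \cite{FKS}, as Farwig and Rosteck did for Navier conditions \cite{FR}, or with a generalized decomposition, as Hobus and Saal did \cite{HS}.

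On uniform $C^{2,1}$-domains, Kunstmann \cite{K} proved the following for $1<q<\infty$.
\begin{itemize}
\item[(I)] After any positive shift, the Hodge Laplacian has a H\"ormander calculus and a bounded $H^\infty$-calculus of every angle in $L^q$ and in $\wt L^q$ \cite[Theorem 3.12]{K}.
\item[(II)] The same holds for the Hodge Stokes operator in $\wt L^q_\si$, in a space $\breve L^q_\si$, and in $L^q_\si$ provided that the last space is invariant under the semigroup \cite[Theorem 4.11]{K}.
\item[(III)] After a large shift, Stokes operators with Robin or Navier conditions have a bounded $H^\infty$-calculus of any prescribed angle in $\wt L^q_\si$. They have one in $L^q_\si$ if that space is invariant and is complemented by a space of gradients \cite[Theorems 5.5 and 5.9]{K}.
\end{itemize}
The proof in \cite{K} starts from the resolvent estimates of \cite{HS} for the vector Laplacian with inhomogeneous boundary data, which come from localizing a coupled system. It continues with a bootstrap of exponentially weighted estimates, spectral independence, a case by case study of invariance, and a Stokes resolvent problem with inhomogeneous boundary data. We know of no other proof in this generality. An $H^\infty$-calculus for the Hodge Laplacian on uniform $C^3$-domains was obtained earlier in \cite{GHT}. For the passage from Hodge to Navier conditions in compact situations see \cite{PW,SSW}, and for short proofs under no-slip conditions see \cite{KT}.

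We prove (I), (II), and (III) in Theorems~\ref{thm:HL}, \ref{thm:HS}, and~\ref{thm:RS} by means of two observations. First, a slip condition is of Dirichlet type in the direction of the normal $\nu$ and of Robin type in the tangential directions. In $\R^{d+1}$ there is room to rotate $\nu$ onto a \emph{constant} vector by one globally defined matrix function, and the normal derivative of this function can be chosen to cancel the Robin term. What remains is one Dirichlet Laplacian, $d$ Neumann Laplacians, and first order terms. Second, the Robin condition says that a modified vorticity matrix $\om(u)$ annihilates $\nu$, and the divergence of such a matrix always lies in $L^q_\si$. Thus, up to a first order term, the Robin Laplacian preserves solenoidal fields.

No result of \cite{K} or \cite{HS} is used. Apart from standard facts on function spaces, we need the classical estimates for the \emph{scalar} Dirichlet and Neumann Laplacians, Whitney's extension theorem, and the general multiplier theorem on which \cite{K} also relies. The invariance hypothesis in (II) and (III) turns out to hold always, contrary to the expectation in \cite[Remark 4.7(b)]{K}. One point of \cite{K} needs a correction: the smoothness threshold printed in (I) and (II) is paired with the wrong Sobolev norm, and in that form the estimate is false for $q$ near $2$. We prove it with the norm of the multiplier theorem cited there; see Remark~\ref{rem:order}.

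Several ingredients have precedents. Treating normal and tangential components by scalar theory is familiar in local form (see, e.g., \cite[Appendix A]{We}), and removing a scalar Robin term by a multiplier is folklore. Vorticities modified so as to satisfy a homogeneous boundary condition appear in work on the inviscid limit \cite{CMR,MR}. Invariance of solenoidal fields under Hodge conditions is exploited in \cite{MM,PW,HS}, and our Lemma~\ref{lem:div} is a variant of \cite[Lemma 5.1(i)]{K}. Lemma~\ref{lem:pert} is the usual lower order perturbation argument, cf.\ \cite{AHS}, and the weighted energy estimate in Section~\ref{sec:Lap} is that of Davies and Gaffney, cf.\ \cite{CS,KU2}.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:Lap} treats the vector Laplacian, Section~\ref{sec:HS} invariance and the Hodge Stokes operator, and Section~\ref{sec:RS} the Robin Stokes operator. The two scalar facts we need are collected in an appendix. The proof of (III) does not depend on Subsections~\ref{sub:HL} and~\ref{sub:HS}.

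\subsection*{Notation}
We write $a\cdot b=\sum_ja_jb_j$ and $(a\otimes b)_{jk}=a_jb_k$. For vector fields, $(\nabla u)_{jk}=\partial_ju_k$ and $D_\pm(u)=\nabla u\pm(\nabla u)^T$. For matrix fields, $(\dv\om)_j=\sum_k\partial_k\om_{jk}$. Hence
\begin{equation}\label{eq:Lap}
 -\Delta u=\dv D_-(u)-\nabla\dv u .
\end{equation}
We put $\Si_\theta=\{re^{i\tau}:r\ge0,\ |\tau|\le\theta\}$, and $\sk{\cdot}{\cdot}$ is the scalar product of $L^2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Domains and boundary conditions}
Throughout, $\Om\subseteq\R^d$, $d\ge2$, is a uniform $C^{2,1}$-domain: in a neighborhood of fixed size of each boundary point, and in suitable Cartesian coordinates, $\Om$ is the region below the graph of a function whose $C^{2,1}$-norm is bounded independently of the point. Patching the normal fields of the charts with a uniform partition of unity gives a real $N\in W^{2,\infty}(\R^d)^d$ that equals the outer unit normal $\nu$ on $\partial\Om$. We write $\tg a=a-(\nu\cdot a)\nu$.

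Let $B:\partial\Om\to\C^{d\times d}$ be bounded and Lipschitz, and extend it to such a function on $\R^d$. The \emph{Robin conditions} are
\begin{equation}\label{eq:BC}
 \nu\cdot u=0,\qquad D_-(u)\nu=\tg{Bu}\qquad\text{on }\partial\Om,
\end{equation}
and the \emph{Hodge conditions} are the case $B=0$. On $\partial\Om$ the product rule gives
$$
 D_\pm(u)\nu=\nabla(N\cdot u)-(\nabla N)u\pm\partial_\nu u .
$$
If $\nu\cdot u=0$ on $\partial\Om$, then $\nabla(N\cdot u)$ is normal there. Since $D_-(u)\nu$ is always tangential, \eqref{eq:BC} is equivalent to
\begin{equation}\label{eq:BC2}
 \nu\cdot u=0,\qquad \tg{\partial_\nu u+(\nabla N+B)u}=0\qquad\text{on }\partial\Om .
\end{equation}
By the same identity, the \emph{Navier conditions} $\nu\cdot u=0$, $\alpha u+\beta\tg{D_+(u)\nu}=0$ with $\beta>0$ are the case $B=\frac\alpha\beta I-2\nabla N$.

\subsection{Function spaces}
Let $1<q<\infty$. Put $\wt W^{k,q}=W^{k,q}\cap W^{k,2}$ if $q\ge2$ and $\wt W^{k,q}=W^{k,q}+W^{k,2}$ if $q<2$, and let $\wt L^q=\wt W^{0,q}$. We treat both scales at once:
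$$
 \text{either}\quad E_k=W^{k,q}(\Om)\quad\text{or}\quad E_k=\wt W^{k,q}(\Om),\qquad k=0,1,2,\qquad E=E_0 .
$$
Replacing $q$ by $q'$ gives the spaces $E'_k$, and $E'=E'_0$ is the dual of $E$. In both cases $E_k$ agrees with $W^{k,q}$ on bounded sets, so traces have their usual meaning. Functions in $W^{k,\infty}$ multiply $E_k$ into itself, $C_c^\infty(\ov\Om)$ is dense in $E_k$, and Gauss' formula holds for products of functions in $E_1$ and $E_1'$.

Let $E_\si$ be the closure of $C^\infty_{c,\si}=\{u\in C_c^\infty(\Om)^d:\dv u=0\}$ in $E^d$, and let
$$
 \cE_\si=\Big\{f\in E^d:\int_\Om f\cdot\nabla\varphi=0\ \text{ for all }\varphi\in C_c^\infty(\ov\Om)\Big\}.
$$
Thus $\cE_\si$ consists of the fields with $\dv f=0$ and $\nu\cdot f=0$. A \emph{solenoidal space} is a closed subspace $Y$ with $E_\si\subseteq Y\subseteq\cE_\si$. For $E=L^q$, examples are $L^q_\si=E_\si$ and the closure $\breve L^q_\si$ of $L^2_\si\cap(L^q)^d$. For $E=\wt L^q$, the space $E_\si$ is the space $\wt L^q_\si$ of \cite{FKS}, and it is the range of a bounded Helmholtz projection \cite[Theorem 1.2]{FKS}.

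We use de Rham's theorem in the following form \cite[II.1.1, II.2.2]{Sohr}: if $g\in(E')^d$ annihilates $C^\infty_{c,\si}$, then $g=\nabla p$, where $p\in W^{1,q'}$ on bounded subsets of $\Om$.

\subsection{Functional calculi}
Let $A$ be sectorial of angle less than $\theta$. It has a \emph{bounded $H^\infty(\Si_\theta)$-calculus} if $\|F(A)\|\le C\|F\|_\infty$ for all bounded holomorphic $F$ on the interior of $\Si_\theta$ that decay like a power at $0$ and $\infty$. Here $F(A)$ is the Cauchy integral of $F(z)(z-A)^{-1}$ over the boundary of a smaller sector; see \cite{KW}. All our spaces are reflexive, so sectorial operators are densely defined.

Fix $0\ne\eta\in C_c^\infty(0,\infty)$ and put $\|F\|_{(s)}=\sup_{t>0}\|\eta F(t\,\cdot)\|_{C^s}$. An operator that comes from a self-adjoint operator in $L^2$ by extension and restriction has a \emph{H\"ormander calculus of order $s$} if $\|F(A)\|\le C\|F\|_{(s)}$ for $F\in C_c^\infty(0,\infty)$, where $F(A)$ is induced by the spectral theorem.

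\begin{theorem}[{\cite[Theorem 2.3, Remark 2.4(3)]{KU2}}]\label{thm:mult}
Let $A\ge0$ be injective and self-adjoint in $L^2(\Om)^m$. Assume that, for some $p\in[1,2)$ and $b,C>0$,
\begin{equation}\label{eq:GGE}
 \big\|\one_{B(x,\sqrt t)}\,e^{-tA}\,\one_{B(y,\sqrt t)}\big\|_{L^p\to L^{p'}}
 \le Ct^{-\frac d2(\frac1p-\frac1{p'})}e^{-b|x-y|^2/t}
\end{equation}
for all $x,y\in\R^d$ and $t>0$. If $p<q<p'$ and $s>d|\frac12-\frac1q|$, then $\|F(A)\|_{L^q\to L^q}\lesssim\|F\|_{(s)}$ for all bounded Borel functions $F$.
\end{theorem}

The theorem is proved in \cite{KU1}. For $p=1$ the hypothesis is a Gaussian kernel bound, and the result goes back to \cite{DOS}. It is stated in \cite{KU2} for spaces of homogeneous type such as $\R^d$. To get the version above, apply it to the direct sum of $A$ and the negative Dirichlet Laplacian of $\R^d\setminus\ov\Om$.

The conclusion holds in $L^2$ too, hence in $\wt L^q$. Cauchy's estimates give $\|F\|_{(s)}\lesssim\|F\|_\infty$ for $F$ bounded and holomorphic in a sector. So in the situation of Theorem~\ref{thm:mult} we have, for each $\theta\in(0,\frac\pi2)$ and $F$ holomorphic in the interior of $\Si_\theta$,
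\begin{equation}\label{eq:hol}
 \|F(A)\|_{E\to E}\lesssim\|F\|_\infty,\qquad
 \sup_{0\ne\la\in\Si_{\pi-\theta}}\|\la(\la+A)^{-1}\|_{E\to E}<\infty .
\end{equation}

The following property will be passed from one operator to the next.

\begin{definition}
Let $X\subseteq E^m$ be a closed subspace and let $A$ be an operator in $X$ with $D(A)\subseteq E_2^m$. We call $A$ \emph{admissible} if, for each $\theta\in(0,\frac\pi2)$ and all sufficiently large $\mu>0$, the operators $\la+\mu+A$ with $\la\in\Si_{\pi-\theta/2}$ are bijective,
\begin{equation}\label{eq:R}
 \|(\la+\mu+A)^{-1}\|_{X\to E_k}\le C_{\theta,\mu}(1+|\la|)^{\frac k2-1},\qquad k=0,1,2,
\end{equation}
and $\mu+A$ has a bounded $H^\infty(\Si_\theta)$-calculus.
\end{definition}

Clearly a finite direct sum is admissible if and only if its summands are. Admissibility is preserved under conjugation by a matrix function $U$ with $U,U^{-1}\in W^{2,\infty}$. It is also preserved under restriction to a closed subspace that is invariant under the resolvents in \eqref{eq:R} for large $\mu$.

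\begin{lemma}\label{lem:pert}
If $A$ is admissible in $X$ and $K:D(A)\to X$ is linear with $\|Ku\|_E\lesssim\|u\|_{E_1}$, then $A+K$ is admissible.
\end{lemma}

\begin{proof}
Fix $\theta$, and fix $\mu_0$ for which \eqref{eq:R} holds. Let $\mu>\mu_0$, $\la\in\Si_{\pi-\theta/2}$, and $R_\la=(\la+\mu+A)^{-1}$. The point $\la+\mu-\mu_0$ lies in the same sector and has modulus at least $(\mu-\mu_0)\sin\frac\theta2$. Hence $\|KR_\la\|\le\frac12$ for all such $\la$ once $\mu$ is large. Then $R^K_\la=R_\la(I+KR_\la)^{-1}$ inverts $\la+\mu+A+K$ and satisfies \eqref{eq:R}. Moreover
$$
 \|R^K_\la-R_\la\|=\|R^K_\la KR_\la\|\lesssim(1+|\la|)^{-3/2}.
$$
This is integrable along $\partial\Si_{\pi-\theta/2}$, so $\|F(\mu+A+K)-F(\mu+A)\|\lesssim\|F\|_\infty$.
\end{proof}

\section{The Laplacian with Hodge and Robin conditions}\label{sec:Lap}

\subsection{Reduction to scalar operators}
Let $\Delta_B$ be the Laplacian in $E^d$ with domain
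$$
 D(\Delta_B)=\{u\in E_2^d: u\text{ satisfies }\eqref{eq:BC}\}.
$$
Let $\Delta_{\rm Dir}$ and $\Delta_{\rm Neu}$ be the scalar Laplacians in $E$, defined on the functions $w\in E_2$ with $w=0$, respectively $\partial_\nu w=0$, on $\partial\Om$. Their negatives are admissible by Proposition~\ref{prop:scalar}.

\begin{theorem}\label{thm:RL}
The operator $-\Delta_B$ is admissible.
\end{theorem}

\begin{proof}
We add a scalar unknown and write $z=(u,w)\in E_2^{d+1}$. Put
$$
 n=(N,0),\qquad e=(0,\dots,0,1),\qquad G=\begin{pmatrix}\nabla N+B&0\\0&0\end{pmatrix}.
$$
By \eqref{eq:BC2}, $z$ belongs to the domain of $\Delta_B\oplus\Delta_{\rm Neu}$ if and only if
\begin{equation}\label{eq:z}
 n\cdot z=0,\qquad \partial_\nu z+Gz\in\C n\qquad\text{on }\partial\Om .
\end{equation}
The matrix $U_0=\exp\big(\frac\pi2(e\otimes n-n\otimes e)\big)$ is orthogonal at every point and belongs to $W^{2,\infty}$. On $\partial\Om$ the vectors $n,e$ are orthonormal, so $U_0n=e$ there. The function $G-U_0^{-1}\partial_\nu U_0$ is bounded and Lipschitz on $\partial\Om$. Lemma~\ref{lem:Whitney}, applied to each entry, gives a matrix function $\Psi\in W^{2,\infty}$ with
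$$
 \Psi=0,\qquad\partial_\nu\Psi=G-U_0^{-1}\partial_\nu U_0\qquad\text{on }\partial\Om .
$$
Let $U=U_0\exp\Psi$. Then $U,U^{-1}\in W^{2,\infty}$, and on $\partial\Om$ we have $U=U_0$ and $\partial_\nu U=U_0G$. So $v=Uz$ satisfies
$$
 e\cdot v=n\cdot z,\qquad \partial_\nu v=U_0(\partial_\nu z+Gz)\qquad\text{on }\partial\Om .
$$
Therefore \eqref{eq:z} is equivalent to $v_{d+1}=0$ and $\partial_\nu v_1=\dots=\partial_\nu v_d=0$ on $\partial\Om$. By the product rule we have, with equality of domains,
$$
 U(\Delta_B\oplus\Delta_{\rm Neu})U^{-1}=(\Delta_{\rm Neu}\oplus\dots\oplus\Delta_{\rm Neu}\oplus\Delta_{\rm Dir})+K,
$$
where $Kv=2\sum_jU(\partial_jU^{-1})\partial_jv+U(\Delta U^{-1})v$. The negative of the right hand side is admissible by Lemma~\ref{lem:pert}. Hence so is $-(\Delta_B\oplus\Delta_{\rm Neu})$, and with it $-\Delta_B$.
\end{proof}

\subsection{The Hodge Laplacian}\label{sub:HL}
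We write $\Delta_H$ for $\Delta_B$ with $B=0$. Here self-adjointness allows an arbitrarily small shift and gives a better calculus.

\begin{theorem}\label{thm:HL}
Let $\del>0$, $\theta\in(0,\frac\pi2)$, and $s>d|\frac12-\frac1q|$. In $L^q(\Om)^d$ and in $\wt L^q(\Om)^d$, the operator $\del-\Delta_H$ is invertible and has a bounded $H^\infty(\Si_\theta)$-calculus and a H\"ormander calculus of order $s$.
\end{theorem}

\begin{proof}
For large $\la>0$ the resolvents $(\la-\Delta_H)^{-1}$ in $L^2$, $L^q$, and $\wt L^q$ agree on $L^2\cap L^q$. This follows from Theorem~\ref{thm:RL} in $\wt L^q$, by its existence part if $q\ge2$ and by its uniqueness part if $q<2$. Thus the analytic semigroups $T(t)=e^{t\Delta_H}$ are consistent.

\emph{Step 1: decay in $L^2$.} Put $\cD u=(2^{-1/2}D_-(u),\dv u)$. By \eqref{eq:Lap} and Gauss' formula,
\begin{equation}\label{eq:form}
 \sk{-\Delta_Hu}{v}=\sk{\cD u}{\cD v}
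\end{equation}
for $u$ in the $L^2$-domain of $\Delta_H$ and $v\in W^{1,2}(\Om)^d$ with $\nu\cdot v=0$. So $-\Delta_H$ is symmetric and nonnegative in $L^2$, and by Theorem~\ref{thm:RL} it is self-adjoint.

Let $f,g\in L^2$ have supports at distance $r>0$. For $\rho>0$ put $\phi=\rho\min\{\dist(\cdot,\supp f),r\}$ and $u=T(t)f$. The identity $\frac12|\xi\otimes u-u\otimes\xi|^2+|\xi\cdot u|^2=|\xi|^2|u|^2$ for $\xi\in\R^d$ shows that $|\cD(e^{2\phi}u)-e^{2\phi}\cD u|\le2\rho e^{2\phi}|u|$. Hence \eqref{eq:form} gives
$$
 \frac{d}{dt}\|e^\phi u\|_2^2\le\int_\Om e^{2\phi}\big(-2|\cD u|^2+4\rho|\cD u||u|\big)\le2\rho^2\|e^\phi u\|_2^2 .
$$
Thus $|\sk{T(t)f}{g}|\le e^{\rho^2t-\rho r}\|f\|_2\|g\|_2$, and the choice $\rho=r/(2t)$ yields
\begin{equation}\label{eq:DG}
 |\sk{T(t)f}{g}|\le e^{-r^2/(4t)}\|f\|_2\|g\|_2 .
\end{equation}

\emph{Step 2: smoothing.} Let $1/p_j=(d-j)/(2d)$ for $0\le j\le d$, so that $p_0=2$ and $p_d=\infty$. For $j<d$ and $0<t\le1$, \eqref{eq:R} implies $\|T(t)\|_{L^{p_j}\to W^{k,p_j}}\lesssim t^{-k/2}$ for $k=0,1$. The Gagliardo--Nirenberg inequality $\|v\|_{p_{j+1}}^2\lesssim\|v\|_{p_j}\|v\|_{W^{1,p_j}}$ then gives $\|T(t)\|_{L^{p_j}\to L^{p_{j+1}}}\lesssim t^{-1/4}$. Composing these $d$ bounds, we get $\|T(t)\|_{L^2\to L^\infty}\lesssim t^{-d/4}$ for $t\le1$. For $t\ge1$ this norm is bounded, since $T(t)$ is contractive in $L^2$. With $A=\del-\Delta_H$ in $L^2$, self-adjointness now gives
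\begin{equation}\label{eq:UC}
 \|e^{-tA}\|_{L^1\to L^\infty}\le\|e^{-tA/2}\|_{L^2\to L^\infty}^2\le C_\del\,t^{-d/2},\qquad t>0 .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:DG}, the operator in \eqref{eq:GGE} has norm $\lesssim e^{-|x-y|^2/(8t)}$ in $L^2$. Riesz--Thorin interpolation with \eqref{eq:UC} proves \eqref{eq:GGE} for every $p\in(1,2)$. So Theorem~\ref{thm:mult} and \eqref{eq:hol} apply. The extensions of $(\la+A)^{-1}$, $\la\notin(-\infty,0]$, to $E^d$ satisfy the resolvent identity and agree with $(\la+\del-\Delta_H)^{-1}$ for large $\la>0$. They are therefore the resolvents of $\del-\Delta_H$ in $E^d$, and both calculi follow. As $\del>0$ was arbitrary, $\del-\Delta_H$ is invertible.
\end{proof}

\begin{remark}
In \cite{K} the $L^2$-operator is introduced through the form $\sk{\cD u}{\cD v}$ on $V=\{v\in L^2:\cD v\in L^2,\ \nu\cdot v=0\}$. This gives the same operator. Indeed, \eqref{eq:form} holds for all $v\in V$: use the definition of the normal trace for the term $\nabla\dv u$, and density of $C_c^\infty(\ov\Om)^d$ in the graph norm of $D_-$ for the other term. So the form operator is a self-adjoint extension of the self-adjoint operator $-\Delta_H$.
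\end{remark}

\begin{remark}\label{rem:order}
Put $\kappa=|\frac12-\frac1q|$. By Sobolev embedding, our estimate remains true with $W^{s,r}$ in place of $C^s$ whenever $s>d\kappa+\frac1r$. This covers $W^{s,2}$ for $s>d\kappa+\frac12$. It also covers the threshold $s>(d+1)\kappa$ of \cite{K} for all $r$ with $\frac1r\le\kappa$, which includes the range of $r$ for which \cite{KU1} provides that threshold.

In \cite{K} the threshold $(d+1)\kappa$ is printed together with $r=2$. We do not claim this combination, and it is false whenever $(d+1)\kappa<\frac12$. To see this, let $F$ be a real bump of height $1$ and width $\varepsilon$ at a point of the $L^2$-spectrum of $A$. Then $\|F(A)\|_{L^q\to L^q}\ge\|F(A)\|_{L^2\to L^2}\ge1$ by duality and interpolation, whereas $\sup_t\|\eta F(t\,\cdot)\|_{W^{s,2}}\lesssim\varepsilon^{1/2-s}\to0$ for $0\le s<\frac12$. The assertions of \cite{K} on the $H^\infty$-calculus are not affected.
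\end{remark}

\section{Invariance and the Hodge Stokes operator}\label{sec:HS}

\subsection{Invariance}

\begin{lemma}\label{lem:div}
If $\om\in E_1^{d\times d}$ is antisymmetric and $\om\nu=0$ on $\partial\Om$, then $\dv\om\in E_\si$.
\end{lemma}

\begin{proof}
Multiplication by scalar cut-off functions preserves the hypotheses and approximates $\om$ in $E_1$. So we may assume that $\om$ has bounded support. By the theorems of Hahn--Banach and de Rham, it suffices to show $\int_\Om\dv\om\cdot\nabla p=0$ whenever $p\in W^{1,q'}$ on bounded sets. We may cut off $p$ away from $\supp\om$, and then assume by density that $p\in C_c^\infty(\ov\Om)$. In this case
$$
 \int_\Om\dv\om\cdot\nabla p=\int_{\partial\Om}(\om\nu)\cdot\nabla p-\sum_{j,k}\int_\Om\om_{jk}\,\partial_j\partial_kp=0 .\qedhere
$$
\end{proof}

We now build the Robin term into the vorticity. Put
$$
 Mu=(Bu)\otimes N-N\otimes(Bu),\qquad \om(u)=D_-(u)-Mu .
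$$
These matrices are antisymmetric, and $(Mu)\nu=\tg{Bu}$ on $\partial\Om$. The second condition in \eqref{eq:BC} thus reads $\om(u)\nu=0$, and Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:key}
 \dv\om(u)\in E_\si\qquad\text{for all }u\in D(\Delta_B).
\end{equation}
On $D(\Delta_B)$ we define, using \eqref{eq:Lap},
\begin{equation}\label{eq:L}
 L_Bu=-\Delta u-\dv Mu=\dv\om(u)-\nabla\dv u .
\end{equation}
Since $\dv M$ is a first order operator with bounded coefficients, $L_B$ is admissible by Theorem~\ref{thm:RL} and Lemma~\ref{lem:pert}. Note that $L_0=-\Delta_H$.

\begin{prop}\label{prop:inv}
Let $Y$ be a solenoidal space. Then $L_B$ maps $D(\Delta_B)\cap Y$ into $Y$. For each $\theta\in(0,\frac\pi2)$ and large $\mu$, the resolvents $(\la+L_B)^{-1}$, $\la\in\mu+\Si_{\pi-\theta/2}$, leave $Y$ invariant. In particular, the restriction of $L_B$ to $D(\Delta_B)\cap Y$ is admissible in $Y$.
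\end{prop}

\begin{proof}
The first assertion is immediate from \eqref{eq:key} and \eqref{eq:L}. Take $\mu>0$ so large that, for the stated $\la$, the operator $\la+L_B$ is bijective in $E^d$ and $\la-\Delta_{\rm Neu}$ is bijective in $E'$. Let $f\in Y$, $u=(\la+L_B)^{-1}f$, and $h=\dv u\in E_1$. By \eqref{eq:key} and \eqref{eq:L},
\begin{equation}\label{eq:inv}
 \la u-\nabla h=f-\dv\om(u)\in Y\subseteq\cE_\si .
\end{equation}
By density, this field annihilates $\nabla\varphi$ for each $\varphi\in E'_2$ with $\partial_\nu\varphi=0$. As $\nu\cdot u=0$, Gauss' formula gives
$$
 0=\int_\Om(\la u-\nabla h)\cdot\nabla\varphi=-\int_\Om h\,(\la-\Delta)\varphi .
$$
The functions $(\la-\Delta)\varphi$ exhaust $E'$, so $h=0$. Since $\la\ne0$, \eqref{eq:inv} now shows $u\in Y$.
\end{proof}

\subsection{The Hodge Stokes operator}\label{sub:HS}
For a solenoidal space $Y$, the \emph{Hodge Stokes operator} in $Y$ is
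$$
 A_Hu=-\Delta u,\qquad D(A_H)=\{u\in E_2^d\cap Y: D_-(u)\nu=0\text{ on }\partial\Om\}.
$$
It is the restriction of $L_0$ considered in Proposition~\ref{prop:inv}.

\begin{theorem}\label{thm:HS}
Let $1<q<\infty$ and let $Y$ be a solenoidal space, for instance $L^q_\si$, $\breve L^q_\si$, or $\wt L^q_\si$. Then $Y$ is invariant under $e^{t\Delta_H}$. For all $\del>0$, $\theta\in(0,\frac\pi2)$, and $s>d|\frac12-\frac1q|$, the operator $\del+A_H$ is invertible and has a bounded $H^\infty(\Si_\theta)$-calculus and a H\"ormander calculus of order $s$ in $Y$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:inv} and the identity theorem, $Y$ is invariant under $(\la-\Delta_H)^{-1}$ for all $\la\notin(-\infty,0]$. It is then invariant under the semigroup and under the Cauchy integrals defining the $H^\infty$-calculus of $A=\del-\Delta_H$. This calculus therefore restricts to $Y$.

It remains to show $F(A)Y\subseteq Y$ for $F\in C_c^\infty(0,\infty)$. Write $F(x)=e^{-x}g(e^{-x})$ with $g\in C^\infty[0,1]$, and approximate $g$ by polynomials in $C^k[0,1]$ for some $k>s$. This approximates $F$ in $\|\cdot\|_{(s)}$ by linear combinations of the functions $e^{-jx}$, $j\ge1$. By Theorem~\ref{thm:mult}, $F(A)$ is a norm limit of linear combinations of the operators $e^{-jA}$, and these leave $Y$ invariant.
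\end{proof}

\section{Robin Stokes as a first order perturbation}\label{sec:RS}

Let $Y$ be a solenoidal space and let $P$ be a bounded projection of $E^d$ onto $Y$. The \emph{Robin Stokes operator} in $Y$ is
$$
 A_Bu=-P\Delta u,\qquad D(A_B)=\{u\in E_2^d\cap Y: D_-(u)\nu=\tg{Bu}\text{ on }\partial\Om\}.
$$
The operators of \cite{K} are two special cases. One is $Y=\wt L^q_\si$ with its Helmholtz projection, which needs no assumption. The other is $Y=L^q_\si$ with the projection along a closed complement consisting of gradients \cite[Assumption 5.2]{K}.

\begin{theorem}\label{thm:RS}
Let $\Om$ be a uniform $C^{2,1}$-domain, $1<q<\infty$, $B:\partial\Om\to\C^{d\times d}$ bounded and Lipschitz, and $Y$, $P$ as above. Then $A_B$ is admissible. In particular, for each $\theta\in(0,\frac\pi2)$ there is $\del_0>0$ such that $\del+A_B$ is invertible and has a bounded $H^\infty(\Si_\theta)$-calculus in $Y$ for all $\del\ge\del_0$.
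\end{theorem}

\begin{proof}
We have $D(A_B)=D(\Delta_B)\cap Y$. For $u$ in this space, $L_Bu\in Y$ by Proposition~\ref{prop:inv}, so \eqref{eq:L} gives
$$
 A_Bu=P(L_Bu+\dv Mu)=L_Bu+P\dv Mu .
$$
The first term is admissible in $Y$ by Proposition~\ref{prop:inv}, and $\|P\dv Mu\|_E\lesssim\|u\|_{E_1}$. Lemma~\ref{lem:pert} finishes the proof.
\end{proof}

Navier conditions are included, with $B=\frac\alpha\beta I-2\nabla N$. Since $Y$ is a UMD space, the standard consequences of a bounded $H^\infty$-calculus of angle less than $\frac\pi2$ apply \cite{KW}.

\begin{corollary}
For large $\del$, the operator $\del+A_B$ has bounded imaginary powers, and $D((\del+A_B)^\gamma)=[Y,D(A_B)]_\gamma$ for $0<\gamma<1$. Moreover, $A_B$ has maximal $L^p$-regularity on finite intervals for $1<p<\infty$. The same holds for $A_H$ in every solenoidal space and for every $\del>0$.
\end{corollary}

\appendix
\section{Auxiliary results}

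\subsection{Prescribing a normal derivative}

\begin{lemma}\label{lem:Whitney}
For each bounded Lipschitz function $g$ on $\partial\Om$ there is $\psi\in W^{2,\infty}(\R^d)$ with $\psi=0$ and $\partial_\nu\psi=g$ on $\partial\Om$.
\end{lemma}

\begin{proof}
We use Whitney's theorem \cite[Chapter VI, Theorem 4]{Stein}. It says that bounded functions $f:S\to\C$ and $f':S\to\C^d$ on a closed set $S\subseteq\R^d$ are the restrictions of some $\psi\in W^{2,\infty}(\R^d)$ and of $\nabla\psi$, provided that $f'$ is Lipschitz and
$$
 |f(x)-f(y)-f'(y)\cdot(x-y)|\lesssim|x-y|^2,\qquad x,y\in S .
$$
Take $S=\partial\Om$, $f=0$, and $f'=g\nu$. The bounds $|\nu(x)-\nu(y)|\lesssim|x-y|$ and $|\nu(y)\cdot(x-y)|\lesssim|x-y|^2$ follow from Taylor's formula in a chart if $|x-y|$ is small, and are trivial otherwise.
\end{proof}

\subsection{The scalar Laplacians}
Let $H$ be the self-adjoint operator in $L^2(\Om)$ given by the form $\int_\Om|\nabla w|^2$ on $W^{1,2}_0(\Om)$ or on $W^{1,2}(\Om)$. We use two classical facts.
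\begin{itemize}
\item[(a)] For some $b,c,C>0$, the kernel of $e^{-tH}$ is bounded by $Ce^{ct}t^{-d/2}e^{-b|x-y|^2/t}$ \cite[Theorem 6.10]{Ou}. The Neumann case needs the Sobolev extension property, which $\Om$ has \cite[Chapter VI, Theorem 5]{Stein}.
\item[(b)] If $w\in D(H)$ and $w,Hw\in L^q$, then $w\in W^{2,q}$, it satisfies the respective boundary condition, and $\|w\|_{W^{2,q}}\lesssim\|w\|_q+\|Hw\|_q$. This is the local $L^q$-regularity of \cite[\S15]{ADN} (see also \cite[Chapter 2]{Gr}), summed over a cover of bounded overlap by balls of fixed size. The local constants are uniform because the charts are.
\end{itemize}

\begin{prop}\label{prop:scalar}
The operators $-\Delta_{\rm Dir}$ and $-\Delta_{\rm Neu}$ are admissible in $E$.
\end{prop}

\begin{proof}
Let $\mu\ge c+1$ and $\la\in\Si_{\pi-\theta/2}$. By (a), the scalar case of Theorem~\ref{thm:mult} applies with $p=1$ to $\mu+H$ and to $\mu-1+H$. So \eqref{eq:hol} bounds the holomorphic calculus of $\mu+H$, and it shows that $R_\la=(\la+\mu+H)^{-1}$ satisfies \eqref{eq:R} in $L^q$ for $k=0$. The case $k=2$ follows from (b), and the case $k=1$ from $\|w\|_{W^{1,q}}^2\lesssim\|w\|_q\|w\|_{W^{2,q}}$. These bounds for $q$ and for $2$ imply those in $\wt L^q$. By (b) and density, $R_\la$ extends to a right inverse of $\la+\mu-\Delta$ that maps $E$ into $D(\Delta_{\rm Dir})$, respectively $D(\Delta_{\rm Neu})$.

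Finally, $\la+\mu-\Delta$ is injective on this domain. By Green's formula, an element of its kernel annihilates the range of the corresponding operator in $E'$, and we have just seen that this range is all of $E'$.
\end{proof}

\end{document}
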